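\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Short proofs of the cutoff criteria for trees\\ and for reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Hermon and Peres proved that lazy Markov chains on finite trees exhibit cutoff as soon as $\rel=o(\mix)$, with window $\sqrt{\rel\mix}$. They obtained this as an application of their characterization of cutoff for reversible chains by hitting times of large sets, which rests on Starr's maximal inequality.

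We give short proofs of both theorems, based on a one-line spectral bound for $P^k(I-P)$. Summed over $k$, the bound replaces Starr's inequality. Applied to a single function, it shows that a chain on a tree mixes rapidly from a central vertex, so that the theorem on trees no longer needs the general theory.
\end{abstract}

\section{Introduction}

A sequence of Markov chains exhibits \emph{cutoff} if the distance to stationarity falls from near $1$ to near $0$ in a period much shorter than the mixing time. The search for general criteria for this behavior goes back to Aldous and Diaconis \cite{AD}. Basu, Hermon and Peres \cite{BHP} found a spectral criterion for chains on trees, and a hitting-time criterion for all lazy reversible chains. We prove both in full, using only the spectral theorem, the Markov property and second moments.

Throughout, $(X_t)_{t\ge0}$ is an irreducible Markov chain on a finite set $\Omega$ with $|\Omega|\ge2$. Its transition matrix $P$ is \emph{reversible} with respect to the stationary distribution $\pi$, and \emph{lazy}, meaning that $P(x,x)\ge1/2$ for all $x$. Put
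\[
d_x(t):=\max_{B\subset\Omega}|P^t(x,B)-\pi(B)|,\qquad d(t):=\max_x d_x(t),\qquad \mix(\eps):=\min\{t:d(t)\le\eps\},
\]
and $\mix:=\mix(1/4)$. The eigenvalues of $P$ lie in $[0,1]$. We write $\lambda<1$ for the second largest, and $\rel:=(1-\lambda)^{-1}\ge1$ for the \emph{relaxation time}. The \emph{hitting time} of a set $A$ is $T_A:=\min\{t\ge0:X_t\in A\}$.

For sequences of chains we suppress the index, and all asymptotic notation refers to it. A sequence exhibits \emph{cutoff} if $\mix(\eps)/\mix(1-\eps)\to1$ for each $\eps\in(0,1)$. It has \emph{cutoff window} $w$ if $w=o(\mix)$ and $\mix(\eps)-\mix(1-\eps)\le c_\eps w$ for constants $c_\eps$ independent of the index. The \emph{product condition} is $\rel=o(\mix)$.

A chain \emph{on a tree} is one for which the pairs $x\ne y$ with $P(x,y)>0$ are the edges of a tree on $\Omega$. The following is the main theorem of \cite{BHP}. It appears there as Theorem 1, for $|\Omega|\ge3$ and with $35$ in place of $16$.

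\begin{maintheorem}\label{thm:tree}
Every lazy chain on a finite tree satisfies
\begin{equation}\label{eq:tree}
\mix(\eps)-\mix(1-\eps)\le16\sqrt{\eps^{-1}\rel\mix}\qquad\text{for all }0<\eps\le1/4.
\end{equation}
Hence a sequence of such chains which satisfies the product condition exhibits cutoff with window $\sqrt{\rel\mix}$.
\end{maintheorem}

The general criterion uses the following notions from \cite{BHP}.

\begin{definition}
For $\alpha,\eps\in(0,1)$ let
\[
p(\alpha,t):=\max\{\Pr_x[T_A>t]:x\in\Omega,\ \pi(A)\ge\alpha\},\qquad \hit_\alpha(\eps):=\min\{t:p(\alpha,t)\le\eps\}.
\]
A sequence of chains exhibits \emph{$\hit_\alpha$-cutoff} if $\hit_\alpha(\eps)-\hit_\alpha(1-\eps)=o(\hit_\alpha(1/4))$ for each $\eps\in(0,1/4)$.
\end{definition}

The next statement is the main abstract theorem of \cite{BHP}, Theorem 3 there.

\begin{maintheorem}\label{thm:abstract}
For a sequence of finite lazy reversible irreducible chains, these conditions are equivalent:
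\begin{itemize}
\item[1)] cutoff;
\item[2)] $\hit_\alpha$-cutoff for some $\alpha\in(0,1/2]$;
\item[3)] $\hit_\alpha$-cutoff for some $\alpha\in(1/2,1)$, together with the product condition.
\end{itemize}
\end{maintheorem}

Behind it is a comparison of $d$ with $p(\alpha,\cdot)$, which we prove for all $\alpha$ at once.

\begin{proposition}\label{prop:compare}
For all $\alpha\in(0,1)$ and all integers $s,t\ge0$,
\begin{align}
p(\alpha,t+s)&\le d(t)+(1-\alpha)e^{-\alpha s/\rel},\label{eq:pd}\\
d(t+s)&\le p(\alpha,t)+\bigl(1-p(\alpha,t)\bigr)\frac{e^{-s/\rel}}{2\sqrt{1-\alpha}}\qquad\text{if }s\ge\rel.\label{eq:dp}
\end{align}
\end{proposition}

\subsection{Related work}

For birth and death chains, the product condition was shown to imply cutoff by Diaconis and Saloff-Coste \cite{DS} in separation, and by Ding, Lubetzky and Peres \cite{DLP} in total variation. Both papers rely on concentration of hitting times. Comparisons up to constants between mixing times and hitting times of large sets are due to Aldous \cite{A}, Oliveira \cite{O}, and Peres and Sousi \cite{PS}. The use of a central vertex of a tree comes from \cite{PS}. Pedrotti and Salez \cite{PSa} recently gave a short proof of a different cutoff criterion, whose hypothesis involves the Poincar\'e constants of the laws of $X_t$.

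The closest work is \cite{BHP} itself. Its principal tool is Starr's maximal inequality \cite{Starr}, which also drives the later paper \cite{HP}. We know of no earlier proof of either theorem that avoids this inequality. We keep several ideas from \cite{BHP}: stopping the chain in a ``good set'', the eigenfunction argument in Lemma \ref{lem:product}(ii), and the estimates on the mean and variance of the hitting time of the central vertex. Each is proved below, and no result of \cite{BHP} is assumed. We do not treat the further results of that paper on continuous time, sub-Gaussian tails and semi birth and death chains.

Our other ingredients have classical roots. Stein \cite{Stein} controls $\sup_k|P^kf|$ through a square function of the increments $P^k(I-P)f$. The $L^2$ distance from a state $x$ is bounded in terms of $\E_\pi T_x$ in \cite[Chapter 10]{LP}, and Lemma \ref{lem:root} is an exponentially decaying bound of that kind. Lemma \ref{lem:stationary} is standard \cite{AB,AF}; Chiclana and Peres \cite{CP} prove its second half by a similar direct argument. Our contribution is the pair of shortcuts described next.

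\subsection{Overview of the techniques}

Once $k\ge\rel$, the operator $P^k(I-P)$ has $L^2$ norm $\lambda^k-\lambda^{k+1}$. We use this fact twice.

First, these norms telescope. The triangle inequality therefore bounds the whole future oscillation $\sum_{k\ge s}|P^kf-P^{k+1}f|$ in $L^2$ by $\lambda^s\|f\|_2$. This takes the place of Starr's inequality, and of the reverse martingale and Doob's inequality used to prove it. Times before $\rel$ are not covered, but they play no role in cutoff.

Second, for any state $o$ the function $h(x)=\E_xT_o$ satisfies
\[
P^k(I-P)h=1-P^k(o,\cdot)/\pi(\cdot).
\]
If $o$ is a central vertex of a tree, then $h$ has standard deviation at most $\sqrt2\,\rel$. The factor $1-\lambda$ in the norm cancels this $\rel$, which leaves $d_o(k)\le\lambda^k$. So we can compare mixing with $T_o$ directly. The proof in \cite{BHP} goes from $T_o$ to $\hit_{1/2}$, and from there to mixing through good sets and the maximal inequality. All of these steps disappear: Sections \ref{sec:tools} and \ref{sec:trees} alone prove Theorem \ref{thm:tree}.

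\section{Two spectral estimates}\label{sec:tools}

Inner products and norms are taken with respect to $\pi$. The spectral theorem gives the Poincar\'e inequality $\Var_\pi f\le\rel\langle(I-P)f,f\rangle$. Recall also that $|P^tf(x)-\E_\pi f|\le d(t)$ whenever $0\le f\le1$.

If $\varphi$ is an eigenfunction for $\lambda$, then $\E_\pi\varphi=0$. Evaluating $P^t\varphi-\E_\pi\varphi$ where $|\varphi|$ is largest gives the familiar bound $\lambda^t\le2d(t)$. Since $\log(1/\lambda)\le1/(\rel-1)$ when $\lambda>0$, and $\lambda^t\ge1-t/\rel$, it follows that
\begin{equation}\label{eq:relmix}
(\rel-1)\log\frac1{2\eps}\le\mix(\eps)\qquad\text{and}\qquad\rel\le2\mix.
\end{equation}
In particular $\mix\ge1$.

\begin{lemma}\label{lem:increment}
For every $f:\Omega\to\mathbb R$ and every integer $k\ge\rel$,
\[
\|P^k(I-P)f\|_2\le\lambda^k(1-\lambda)\sqrt{\Var_\pi f}.
\]
\end{lemma}

\begin{proof}
The function $u^k(1-u)$ is non-negative and increasing on $[0,\frac k{k+1}]$, which contains $[0,\lambda]$. Now expand $f-\E_\pi f$ in an orthonormal eigenbasis of $P$.
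\end{proof}

\begin{lemma}\label{lem:stationary}
For every non-empty $A\subset\Omega$ and every integer $s\ge0$,
\[
\Pr_\pi[T_A>s]\le\pi(A^c)\Bigl(1-\frac{\pi(A)}{\rel}\Bigr)^s,\qquad\text{and hence}\qquad\E_\pi T_A\le\frac{\pi(A^c)}{\pi(A)}\,\rel.
\]
\end{lemma}

\begin{proof}
If $f$ vanishes on $A$, then $\Var_\pi f\ge\pi(A)\|f\|_2^2$ by Cauchy--Schwarz. By laziness and the Poincar\'e inequality, $0\le\langle Pf,f\rangle\le(1-\pi(A)/\rel)\|f\|_2^2$. So the self-adjoint operator $Qf:=1_{A^c}Pf$ on such functions has norm at most $1-\pi(A)/\rel$. The first bound follows because $\Pr_\pi[T_A>s]=\langle Q^s1_{A^c},1_{A^c}\rangle$. Summing over $s$ gives the second.
\end{proof}

\section{Relating mixing times to hitting times}\label{sec:hit}

\subsection{Proof of Proposition \ref{prop:compare}}

Let $\pi(A)\ge\alpha$ and $f(y):=\Pr_y[T_A>s]$. Then
\[
\Pr_x[T_A>t+s]\le P^tf(x)\le d(t)+\Pr_\pi[T_A>s],
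\]
and Lemma \ref{lem:stationary} gives \eqref{eq:pd}.

For \eqref{eq:dp}, put $\eta:=e^{-s/\rel}/(2\sqrt{1-\alpha})$. We may assume $\eta\le1$, since otherwise the right side is at least $1$. Fix $B\subset\Omega$ and let
\[
F:=\sum_{k\ge s}|P^k1_B-P^{k+1}1_B|.
\]
As $\Var_\pi1_B\le1/4$, Lemma \ref{lem:increment} gives
\[
\|F\|_2\le\tfrac12\sum_{k\ge s}(\lambda^k-\lambda^{k+1})=\tfrac12\lambda^s\le\eta\sqrt{1-\alpha}.
\]
By Markov's inequality for $F^2$, the set $G:=\{F\le\eta\}$ has $\pi(G)\ge\alpha$. Since $P^k1_B\to\pi(B)$, we have $|P^k(y,B)-\pi(B)|\le F(y)\le\eta$ for all $y\in G$ and $k\ge s$. The strong Markov property at $T_G$ now yields
\[
|P^{t+s}(x,B)-\pi(B)|\le\Pr_x[T_G>t]+\eta\,\Pr_x[T_G\le t]\le p(\alpha,t)+\eta\bigl(1-p(\alpha,t)\bigr).
\]
Maximize over $x$ and $B$. \qed

\begin{remark}
No precision is lost by avoiding Starr's inequality. For example, for $\eps\le1/4$, \eqref{eq:dp} gives $\mix(\eps)\le\hit_{1/2}(\eps/2)+\lceil\rel\log(\sqrt2/\eps)\rceil$. The corresponding bound in \cite{BHP} has $4$ in place of $\sqrt2$.
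\end{remark}

\subsection{Proof of Theorem \ref{thm:abstract}}

Let $a(\cdot)$ be either $\mix(\cdot)$ or $\hit_\alpha(\cdot)$. Call $a$ \emph{flat} if $a(\eps)=(1+o(1))\,a(1/4)$ for each $\eps\in(0,1)$. By monotonicity in $\eps$, cutoff means that $\mix(\cdot)$ is flat, and $\hit_\alpha$-cutoff means that $\hit_\alpha(\cdot)$ is flat. We first check that $\rel$ is negligible under conditions 1) and 2).

\begin{lemma}\label{lem:product}
\begin{itemize}
\item[(i)] Cutoff implies $\rel=o(\mix)$.
\item[(ii)] For $\alpha\le1/2$, $\hit_\alpha$-cutoff implies $\rel=o(\hit_\alpha(1/4))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Flatness and \eqref{eq:relmix}, with $\eps$ arbitrarily small, give $\rel-1=o(\mix)$. Also $d(0)\ge1/2$, and by laziness $d$ drops by at most $1/2$ in one step. Hence $1\le\mix(1/4)-\mix(3/4)=o(\mix)$.

(ii) Take an eigenfunction $\varphi$ for $\lambda$. Choose its sign so that $A:=\{\varphi\le0\}$ has $\pi(A)\ge1/2$, and scale it so that $\max\varphi=1$, attained at $x$. Given the path up to time $T_A=j\le t$, the mean of $\varphi(X_t)$ is $\lambda^{t-j}\varphi(X_j)\le0$. Therefore
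\[
\lambda^t=\E_x\varphi(X_t)\le\Pr_x[T_A>t].
\]
By laziness this probability is also at least $2^{-t}$. Since $\max\{1-u,1/2\}\ge e^{-2u}$ for $u\ge0$, we get $p(\alpha,t)\ge e^{-2t/\rel}$. Thus $\hit_\alpha(\eps)\ge\frac12\rel\log(1/\eps)$, and we conclude by flatness with $\eps$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Fix $\alpha\in(0,1)$, and let $a,b$ be $\mix(\cdot)$ and $\hit_\alpha(\cdot)$ in either order. Apply Proposition \ref{prop:compare} with $s=\lceil K\rel\rceil$, where $K=K(\alpha,\eps)$ is large. This gives, for each $\eps\in(0,1)$,
\begin{equation}\label{eq:sandwich}
a\bigl(\tfrac{1+\eps}2\bigr)-O(\rel)\le b(\eps)\le a\bigl(\tfrac\eps2\bigr)+O(\rel).
\end{equation}
So if $a$ is flat and $\rel=o(a(1/4))$, then $b$ is flat.

With Lemma \ref{lem:product}(i), this shows that 1) implies 2) and 3), for every admissible $\alpha$. With Lemma \ref{lem:product}(ii), it shows that 2) implies 1). Finally, assume 3). By \eqref{eq:sandwich},
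\[
\mix\le\hit_\alpha(1/8)+O(\rel)=(1+o(1))\,\hit_\alpha(1/4)+o(\mix).
\]
Hence $\rel=o(\hit_\alpha(1/4))$, and 1) follows in the same way.
\end{proof}

\section{Trees}\label{sec:trees}

Fix a lazy chain on a tree. Let $o$ be a vertex minimizing $\sum_y\pi(y)\,\mathrm{dist}(o,y)$, where $\mathrm{dist}$ is the graph distance. Then $o$ is \emph{central}: every component of $\Omega\setminus\{o\}$ has measure at most $1/2$, since a step into a heavier component would decrease the sum. Write
\[
h(x):=\E_xT_o,\qquad\rho:=\max_xh(x).
\]
We need Lemma \ref{lem:stationary} only in the form
\begin{equation}\label{eq:exit}
\E_\pi T_{W^c}\le2\rel\,\pi(W)\qquad\text{whenever }\pi(W)\le1/2.
\end{equation}
A chain started in a component $W$ of $\Omega\setminus\{o\}$ leaves $W$ exactly at time $T_o$. Summing \eqref{eq:exit} over the components gives the first of the bounds
\begin{equation}\label{eq:means}
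\E_\pi T_o\le2\rel,\qquad\rho\le4\mix.
\end{equation}
For the second, note that $\Pr_x[T_o>\mix]\le P^{\mix}(x,W)\le\frac12+\frac14$ for $x\in W$. By the Markov property, $\rho\le\mix+\frac34\rho$.

\begin{lemma}\label{lem:root}
For every integer $k\ge\rel$ we have $d_o(k)\le e^{-k/\rel}$.
\end{lemma}

\begin{proof}
The function $(I-P)h$ equals $1$ off $o$ and has mean zero, so it is $1-1_{\{o\}}/\pi(o)$. As $h(o)=0$, the Poincar\'e inequality and \eqref{eq:means} give $\Var_\pi h\le\rel\,\E_\pi h\le2\rel^2$. By reversibility, $P^k(I-P)h(y)=1-P^k(o,y)/\pi(y)$. So by Lemma \ref{lem:increment},
\[
2d_o(k)=\|P^k(I-P)h\|_1\le\|P^k(I-P)h\|_2\le\lambda^k(1-\lambda)\sqrt2\,\rel\le\sqrt2\,e^{-k/\rel}.\qedhere
\]
\end{proof}

The next bound is derived in \cite{BHP} from a Kac-type formula for the law of a hitting time. Here it comes from the self-adjointness of $I-P$.

\begin{lemma}\label{lem:variance}
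For every $x$ we have $\Var_xT_o\le4\rel\,h(x)$.
\end{lemma}

\begin{proof}
By the strong Markov property, $T_o$ is a sum of independent crossing times of the edges on the path from $x$ to $o$. It therefore suffices to show that $\E_u[T_v^2]\le4\rel\,\E_uT_v$ when $v$ is the neighbor of $u\ne o$ in the direction of $o$.

Let $W$ be the side of the edge $\{u,v\}$ that contains $u$, so that $\pi(W)\le1/2$. Put $c:=\pi(u)P(u,v)$. No other edge leaves $W$, so every $f$ vanishing off $W$ satisfies
\[
\langle1_W,(I-P)f\rangle=\langle(I-P)1_W,f\rangle=cf(u).
\]
Apply this to $g(y):=\E_yT_{W^c}$ and $q(y):=\E_y[T_{W^c}^2]$. Conditioning on the first step shows that $(I-P)g=1$ and $(I-P)q=2g-1$ on $W$. Hence, by \eqref{eq:exit},
\[
c\,q(u)\le2\,\E_\pi g\le4\rel\,\pi(W)=4\rel\,c\,g(u).
\]
This is the required bound, because $T_{W^c}=T_v$ when the chain starts at $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
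Put $\sigma:=\sqrt{\rel\,\rho/\eps}$. By Lemma \ref{lem:variance} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr_x\bigl[\,|T_o-h(x)|\ge3\sigma\,\bigr]\le4\eps/9\qquad\text{for all }x.
\end{equation}

\emph{Upper bound.} Let $t:=\lfloor\rho+3\sigma\rfloor$ and $s:=\lceil\rel/\sqrt\eps\,\rceil$. The strong Markov property at $T_o$, together with \eqref{eq:cheb} and Lemma \ref{lem:root}, gives for every $x$
\[
d_x(t+s)\le\Pr_x[T_o>t]+\sup_{k\ge s}d_o(k)\le\frac{4\eps}9+e^{-1/\sqrt\eps}\le\eps.
\]
The last step uses $\max_{u>0}u^2e^{-u}=4e^{-2}<5/9$. Thus
\begin{equation}\label{eq:upper}
\mix(\eps)\le\rho+3\sigma+\rel/\sqrt\eps+1.
\end{equation}

\emph{Lower bound.} Suppose that $t$ is an integer with $0\le t\le\rho-4\sigma$. In particular $\sigma\le\rho/4$. Choose $x$ with $h(x)=\rho$, and let $f(y):=\Pr_y[T_o\le\sigma]$. By \eqref{eq:cheb},
\[
P^tf(x)\le\Pr_x[T_o\le t+\sigma]\le4\eps/9.
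\]
By Markov's inequality and \eqref{eq:means},
\[
1-\E_\pi f=\Pr_\pi[T_o>\sigma]\le2\rel/\sigma=2\eps\sigma/\rho\le\eps/2.
\]
So $d(t)\ge\E_\pi f-P^tf(x)>1-\eps$. This proves that
\begin{equation}\label{eq:lower}
\mix(1-\eps)\ge\rho-4\sigma,
\end{equation}
which also holds trivially if the right side is negative.

\emph{Conclusion.} Let $R:=\sqrt{\rel\mix/\eps}\ge2$. We have $\sigma\le2R$ by \eqref{eq:means}, and $\rel/\sqrt\eps\le\sqrt2\,R$ by \eqref{eq:relmix}. Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives
\[
\mix(\eps)-\mix(1-\eps)\le7\sigma+\rel/\sqrt\eps+1\le\bigl(14+\sqrt2+\tfrac12\bigr)R\le16R,
\]
which is \eqref{eq:tree}. Under the product condition, $\sqrt{\rel\mix}=o(\mix)$. Since $\mix(\cdot)$ is non-increasing, \eqref{eq:tree} then gives cutoff with this window.
\end{proof}

\end{document}
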